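\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{remarks}{Remarks}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\di}{\,\mathrm{d}}
\newcommand{\CD}{\mathrm{CD}}

\begin{document}
\title[Sharp inequalities for convex domains]{Sharp Sobolev and Gagliardo--Nirenberg inequalities for convex domains in $\R^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Payne--Weinberger theorem gives the optimal constant $\pi^2/D^2$ in the Poincar\'e inequality for convex domains of diameter $D$. We prove that the logarithmic Sobolev inequality holds with the same constant, as do the Sobolev inequalities with exponent up to $2+8/(3d-5)$. In large dimensions this extends to the critical exponent, where it fails for $d=3,4$. The inequalities also hold on manifolds with nonnegative Ricci curvature. Under general bounds on curvature, dimension and diameter, the optimal logarithmic Sobolev and Poincar\'e constants coincide. Finally, we prove a sharp Gagliardo--Nirenberg--Sobolev inequality for planar convex domains, and a Lieb--Thirring inequality for convex domains in every dimension.
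\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^d$, $d\ge2$, be a bounded convex domain of diameter $D$. Payne and Weinberger \cite{PW} proved that its first nonzero Neumann eigenvalue satisfies $\lambda_1\ge\pi^2/D^2$ (see also \cite{Beb}). Zhong and Yang \cite{ZY} obtained the same bound for closed manifolds with nonnegative Ricci curvature. Under a positive lower bound on the curvature, the corresponding estimate of Lichnerowicz can be strengthened to logarithmic Sobolev and Sobolev inequalities with no loss in the constant \cite{BE,BV,Bec}. Our main purpose is to do this for the Payne--Weinberger estimate.

Such nonlinear inequalities are needed in local proofs of Lieb--Thirring bounds, for instance in the work of Nam \cite{Nam}. With this motivation, Benguria, Vallejos and Van Den Bosch \cite{BVV1,BVV2} studied the Gagliardo--Nirenberg--Sobolev (GNS) constant
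\[
G(\Omega,d)=\inf\left\{\frac{\int_\Omega|\nabla u|^2\di x\,\bigl(\int_\Omega u^2\di x\bigr)^{2/d}}{\int_\Omega|u|^{2+4/d}\di x}\ :\ 0\ne u\in H^1(\Omega),\ \int_\Omega u\di x=0\right\}.
\]
They showed that $G(\Omega,d)\ge C_d(|\Omega|/D^d)^2$ for $d\ge3$, and left general planar convex domains open. Following them, we write $G(d)$ for the infimum of the same quotient over $H^1(\R^d)$, without the constraint.

For a probability measure $\mu$, let $\|\cdot\|_q$ be the norm of $L^q(\mu)$ and put
\[
\E_q(u)=\frac{\|u\|_q^2-\|u\|_2^2}{q-2}\quad(q>2),\qquad
\E_2(u)=\int u^2\log\frac{|u|}{\|u\|_2}\di\mu .
\]
We define $S(\mu,q)$ as the largest constant such that
\begin{equation}\label{eq:S}
\int|\nabla u|^2\di\mu\ge S(\mu,q)\,\E_q(u)
\end{equation}
for all bounded Lipschitz functions $u$. For $q=2$ this is the logarithmic Sobolev inequality. When $\mu$ is the normalized Lebesgue measure of $\Omega$ we write $S(\Omega,q)$, and \eqref{eq:S} extends to $H^1(\Omega)$ by density. The choice $u=1+\epsilon f$ with $\epsilon\to0$ shows that
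\begin{equation}\label{eq:lin}
S(\mu,q)\le\lambda_1 .
\end{equation}
Our results for convex domains are as follows.

\begin{theorem}\label{thm:main}
Let $\Omega\subset\R^d$, $d\ge2$, be a bounded convex domain of diameter $D$.
\begin{enumerate}[i)]
\item For $2\le q\le q_d:=2+\frac{8}{3d-5}$,
\begin{equation}\label{eq:main}
S(\Omega,q)\ge\frac{\pi^2}{D^2},
\end{equation}
and the constant $\pi^2$ is optimal.
\item There is $d_0$ such that, for $d\ge d_0$, the optimal bound \eqref{eq:main} holds for all $2\le q\le\frac{2d}{d-2}$. For $d=3,4$ and $q=\frac{2d}{d-2}$, it fails for some $\Omega$.
\item For $d=2$,
\[
G(\Omega,2)\ge\frac{|\Omega|}{\pi D^2}\,G(2),
\]
with equality for circular sectors of opening at most $\pi/3$.
\item Let $u_1,\dots,u_m\in H^1(\Omega)$ have zero average and be orthonormal in $L^2(\Omega,\mathrm dx)$, and let $\rho=\sum_j|u_j|^2$. Then
\[
\sum_j\int_\Omega|\nabla u_j|^2\di x\ge c_d\,\frac{|\Omega|^{2/d}}{D^2}\int_\Omega\rho^{1+2/d}\di x,
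\qquad c_d=\frac{\pi^2d^2\,e^{-3(\pi/d)^{2/3}}}{(d+2)(d+4)}.
\]
In particular $G(\Omega,d)\ge c_d|\Omega|^{2/d}/D^2$. We have $c_d\to\pi^2$ as $d\to\infty$, and no constant larger than $\pi^2$ is possible.
\end{enumerate}
\end{theorem}

The lower bounds in the first two points are special cases of a result on manifolds. Let $M$ be a Riemannian manifold of dimension $n\ge2$ and diameter at most $D<\infty$, in which any two points are joined by a minimizing geodesic. Let $\mathrm d\mu=e^{-W}\mathrm{d\,vol}$ be a probability measure with $W$ smooth. For $K\in\R$ and $N\in[n,\infty]$, the condition $\CD(K,N)$ means that
\[
\mathrm{Ric}+\nabla^2W-\frac{\mathrm dW\otimes\mathrm dW}{N-n}\ge K,
\]
with $W$ constant if $N=n$. When $K>0$ and $N<\infty$ we take $D\le\pi\sqrt{(N-1)/K}$, as the Bonnet--Myers theorem allows. Define $\tau$ by
\begin{equation}\label{eq:tau}
\tau'=K+\frac{\tau^2}{N-1},\qquad\tau(0)=0,
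\end{equation}
and let $\Lambda(K,N,D)$ be the first nonzero Neumann eigenvalue of $-\psi''+\tau\psi'$ on $(-D/2,D/2)$. Thus $\Lambda(0,N,D)=\pi^2/D^2$. By the work of Kr\"oger \cite{Kro} and Bakry and Qian \cite{BQ}, $\Lambda(K,N,D)$ is the optimal lower bound for $\lambda_1$ in terms of $K$, $N$ and $D$. In view of \eqref{eq:lin}, the following bounds are therefore optimal too.

\begin{theorem}\label{thm:manifold}
Let $(M,\mu)$ be as above and satisfy $\CD(K,N)$.
\begin{enumerate}[i)]
\item We have $S(\mu,2)\ge\Lambda(K,N,D)$.
\item Let $K=0$ and let $N=d$ be an integer. Then $S(\mu,q)\ge\pi^2/D^2$ for $2\le q\le q_d$. If $d\ge d_0$, this holds for $2\le q\le\frac{2d}{d-2}$.
\end{enumerate}
\end{theorem}

Section~\ref{sec:red} reduces \eqref{eq:S} to an ordinary differential equation. The central step is in Section~\ref{sec:sub}, where a nonlinear change of unknown turns this equation into a Dirichlet eigenvalue problem whose potential is nonnegative for $q\le q_d$. Section~\ref{sec:crit} treats the critical exponent, and Section~\ref{sec:log} proves Theorem~\ref{thm:manifold}~i). Points iii) and iv) of Theorem~\ref{thm:main} are proved in Section~\ref{sec:GNS}, which uses a rearrangement lemma from the appendix.

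\medskip

We close the introduction with earlier work on \eqref{eq:S}. The sharp logarithmic Sobolev inequality on a circle or an interval is due to Weissler \cite{Wei} and Rothaus \cite{Rot}. Under nonnegative curvature, bounds $S(\mu,2)\ge c/D^2$ with smaller constants $c$ can be found in \cite{Led,Wan}. For convex domains, Dolbeault and Kowalczyk \cite{DK} bound $S(\Omega,q)$ below by a fraction of $\lambda_1$ that vanishes at the critical exponent.

The closest works are those of Cavalletti and Mondino \cite{CM} and of Calderon \cite{Cal}. The former reduce the optimal Sobolev and logarithmic Sobolev constants under $\CD(K,N)$ to infima over one-dimensional densities. The latter determines the logarithmic Sobolev constant under $\CD(K,\infty)$ up to universal factors. To our knowledge the exact values were not known, even for $q=2$ and $K=0$.

As Table~\ref{tbl} shows, Theorem~\ref{thm:main}~i) includes the GNS exponent $2+4/d$ for $d\le5$. We do not determine the largest exponent for which \eqref{eq:main} holds when $d<d_0$, and our proof does not give a value for $d_0$. We also make no claim on the Lieb--Thirring conjecture in $\R^d$, for which we refer to the recent paper \cite{RS}.

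\begin{table}[h]
\centering
\begin{tabular}{c|c|c|c}
$d$ & $2+4/d$ & $q_d$ & $2d/(d-2)$\\ \hline
$2$ & $4$ & $10$ & $\infty$\\
$3$ & $10/3$ & $4$ & $6$\\
$4$ & $3$ & $22/7$ & $4$\\
$5$ & $14/5$ & $14/5$ & $10/3$\\ \hline
\end{tabular}
\medskip
\caption{The GNS exponent, the exponent of Theorem~\ref{thm:main}~i), and the critical exponent.}\label{tbl}
\end{table}

\section{Reduction to one dimension}\label{sec:red}

By a \emph{weight} we mean a smooth, strictly positive probability density $h$ on a compact interval $J$. We write $a=h'/h$, and $S(h,q)$ for the constant of the measure $h\di t$. A weight satisfies $\CD(K,N)$ if
\begin{equation}\label{eq:CD}
-a'\ge K+\frac{a^2}{N-1}.
\end{equation}
The following theorem is the Riemannian form of the bisection method of \cite{PW}.

\begin{theorem}[B.~Klartag, {\cite[Theorem 1.2]{Kla}}]\label{thm:needle}
Let $(M,\mu)$ be as in Theorem~\ref{thm:manifold}, and let $f\in L^1(\mu)$ satisfy $\int f\di\mu=0$. Then $\mu$ is a mixture of probability measures $\mu_\alpha$ with $\int f\di\mu_\alpha=0$. Each $\mu_\alpha$ is either a point mass, or is carried by an open minimizing geodesic segment, on which its density with respect to arclength is smooth, positive and satisfies \eqref{eq:CD}.
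\end{theorem}

The next lemma is the reduction used in \cite{CM}. We include its short proof.

\begin{lemma}\label{lem:red}
Let $S\ge0$. Suppose that $S(h,q)\ge S$ for every $\CD(K,N)$ weight on an interval of length less than $D$. Then $S(\mu,q)\ge S$ for every $(M,\mu)$ as in Theorem~\ref{thm:manifold}.
\end{lemma}

\begin{proof}
Let $u$ be bounded and Lipschitz with $\|u\|_q=1$. Then $\E_q(u)=\int F(u)\di\mu$, where $F(s)=(1-s^2)/(q-2)$ for $q>2$ and $F(s)=s^2\log|s|$ for $q=2$. Apply Theorem~\ref{thm:needle} to $f=|u|^q-1$, so that $u$ has norm one in each $L^q(\mu_\alpha)$. Exhausting each segment by compact subintervals and using dominated convergence, we get
\[
\int|\nabla u|^2\di\mu_\alpha\ge S\int F(u)\di\mu_\alpha .
\]
This also holds for the point masses, since there $|u|=1$ and $F(u)=0$. It remains to integrate in $\alpha$.
\end{proof}

In one dimension we follow the strategy of \cite{Rot,BV}, which is to exclude nonconstant solutions of the Euler equation. Put $g_q(u)=(u^{q-2}-1)/(q-2)$ for $q>2$, and $g_2(u)=\log u$.

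\begin{lemma}\label{lem:EL}
Let $h$ be a weight and $q\ge2$. If $S(h,q)<\lambda$, there is a smooth, strictly positive, nonconstant solution of
\begin{equation}\label{eq:EL}
u''+au'+\lambda\,u\,g_q(u)=0\ \text{ in }J,\qquad u'=0\ \text{ on }\partial J .
\end{equation}
\end{lemma}

\begin{proof}
Minimize $\int u'^2h\di t-\lambda\E_q(u)$ over $u\in H^1(J)$ with $\|u\|_q=1$. By assumption the infimum is negative. On the constraint set, $\E_q\le1/(q-2)$ if $q>2$, while $\E_2\le\log\|u\|_\infty\le C+\log(1+\|u'\|_2)$. Minimizing sequences are therefore bounded in $H^1(J)$, which embeds compactly in $C(J)$. Hence there is a minimizer, which we may take nonnegative. It is not constant, since constants give the value zero.

The minimizer is $C^2$, satisfies the Neumann condition, and solves
\[
u''+au'=\frac{\lambda u-c\,u^{q-1}}{q-2}\quad(q>2),\qquad u''+au'=-\lambda u\log u-cu\quad(q=2)
\]
for a constant $c$. In the first case $c>0$, as one sees by integrating against $h$. In both cases, a positive multiple of $u$ solves \eqref{eq:EL}. At a zero of $u$ we would also have $u'=0$, and Osgood's uniqueness theorem would give $u\equiv0$. Thus $u$ is strictly positive, and hence smooth.
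\end{proof}

\section{Sobolev inequalities with the Payne--Weinberger constant}\label{sec:sub}

Payne and Weinberger pass from a Neumann eigenfunction $u$ to the function $\sqrt h\,u'$, which solves a Dirichlet problem. For \eqref{eq:EL}, the appropriate substitute contains a power of $u$.

\begin{lemma}\label{lem:key}
Let $q\ge2$ and let $u>0$ solve \eqref{eq:EL}. Put
\[
w=-\frac{u'}{u},\qquad y=\sqrt h\;u^{(4-q)/3}\,w .
\]
Then $y=0$ on $\partial J$ and $-y''+Py=\lambda y$ in $J$, where
\begin{equation}\label{eq:P}
P=-\frac{a'}{2}-\frac{3(q-2)}{4(q+2)}\,a^2+\frac{q-1}{q+2}\Bigl(a-\frac{q+2}{3}\,w\Bigr)^2 .
\end{equation}
\end{lemma}

\begin{proof}
In terms of $w$, equation \eqref{eq:EL} reads
\begin{equation}\label{eq:ric}
w'+aw-w^2=\lambda g_q(u).
\end{equation}
The derivative of $g_q(u)$ with respect to $t$ is $-u^{q-2}w=-\bigl(1+(q-2)g_q(u)\bigr)w$. We differentiate \eqref{eq:ric}, and use \eqref{eq:ric} again to eliminate $g_q(u)$. This gives
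\begin{equation}\label{eq:w}
w''+\bigl(a+(q-4)w\bigr)w'+\bigl(\lambda+a'+(q-2)w(a-w)\bigr)w=0 .
\end{equation}
Now write $y=e^Bw$, so that
\begin{equation}\label{eq:b}
B'=b:=\frac a2+\frac{q-4}{3}\,w .
\end{equation}
Then
\[
e^{-B}y''=w''+2bw'+(b'+b^2)w=w''+\bigl(a+(q-4)w\bigr)w'+\Bigl(\frac{a'}2+b^2\Bigr)w .
\]
Comparing with \eqref{eq:w}, we find $y''=(P-\lambda)y$ with
\begin{align*}
P&=-\frac{a'}2+b^2-(q-2)w(a-w)\\
&=-\frac{a'}2+\frac{a^2}{4}-\frac{2(q-1)}{3}\,aw+\frac{(q-1)(q+2)}{9}\,w^2 .
\end{align*}
Completing the square in $w$ gives \eqref{eq:P}.
\end{proof}

\begin{theorem}\label{thm:sub}
Let $h$ be a $\CD(0,d)$ weight on an interval of length $L$. If $2\le q\le q_d$, then $S(h,q)\ge\pi^2/L^2$. If $h$ is constant, this holds for all $q\ge2$.
\end{theorem}

\begin{proof}
Take $\lambda>S(h,q)$, and let $u$ be given by Lemma~\ref{lem:EL}. By \eqref{eq:CD} and \eqref{eq:P},
\[
P\ge\Bigl(\frac1{2(d-1)}-\frac{3(q-2)}{4(q+2)}\Bigr)a^2 .
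\]
The coefficient is nonnegative precisely when $(3d-5)q\le6d-2$, that is, when $q\le q_d$. If $h$ is constant, then $a=0$. In either case $P\ge0$. Since $u$ is not constant, $y\not\equiv0$, and Wirtinger's inequality gives
\[
\lambda\int_Jy^2\di t=\int_J(y'^2+Py^2)\di t\ge\frac{\pi^2}{L^2}\int_Jy^2\di t .
\]
We conclude by letting $\lambda$ decrease to $S(h,q)$.
\end{proof}

Together with Lemma~\ref{lem:red}, this proves the first assertion of Theorem~\ref{thm:manifold}~ii). A convex domain in $\R^d$ satisfies $\CD(0,d)$, so \eqref{eq:main} follows for $q\le q_d$. For the boxes $(0,1)\times(0,\epsilon)^{d-1}$ we have $\lambda_1D^2\to\pi^2$ as $\epsilon\to0$. By \eqref{eq:lin}, the constant cannot be improved for any $q$. This proves Theorem~\ref{thm:main}~i).

\begin{remarks}
i) By Gross's theorem \cite{Gro}, the Neumann heat semigroup of $\Omega$ is a contraction from $L^p(\mu)$ to $L^r(\mu)$, $1<p<r<\infty$, as soon as $e^{2\pi^2t/D^2}\ge(r-1)/(p-1)$.

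ii) Whenever \eqref{eq:main} holds with $q>2$, H\"older's inequality gives a sharp bound for Neumann Schr\"odinger operators. With $p=q/(q-2)$,
\[
\|V\|_p\le\frac{\pi^2}{(q-2)D^2}\quad\Longrightarrow\quad-\Delta-V\ge-\|V\|_p .
\]
Among potentials with such a norm, the constant one therefore has the lowest ground state energy.
\end{remarks}

\section{Concentration and comparison at the critical exponent}\label{sec:crit}

For $q>q_d$ the potential $P$ may be negative, although in large dimensions the negative term has a small coefficient. We deal with strongly concentrated weights by comparing them with a sphere, in the spirit of \cite{BBG}. For the other weights we use the square in \eqref{eq:P}.

\begin{theorem}\label{thm:crit}
There is $d_0$ such that Theorem~\ref{thm:sub} holds for all $d\ge d_0$ and $2\le q\le\frac{2d}{d-2}$.
\end{theorem}

For $R\ge\pi$, let $h_R$ be the probability density proportional to $t^{d-1}$ on $[R-\pi,R]$.

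\begin{lemma}\label{lem:sphere}
Let $2\le q\le\frac{2d}{d-2}$ and $\pi\le R\le d$. Then $S(h_R,q)\ge d/(512\pi R)$.
\end{lemma}

\begin{proof}
For a probability density $h$ on an interval, let $v(t)$ be the mass to the left of $t$, and define $I_h$ by $I_h(v(t))=h(t)$. If $u(t)=U(v(t))$, then
\[
\int u'^2h\di t=\int_0^1U'(v)^2I_h(v)^2\di v,
\]
while $\E_q(u)$ depends only on $U$. Let $\sigma$ be the probability density proportional to $\sin^{d-1}\theta$ on $(0,\pi)$. The sharp Sobolev inequality on $\mathbb S^d$ \cite{Bec,BV} states that $S(\sigma,q)\ge d$ for our range of $q$. It is therefore enough to prove
\begin{equation}\label{eq:comp}
I_\sigma(v)^2\le512\pi R\;I_{h_R}(v)^2,\qquad0<v<1 .
\end{equation}

Put $z=\min(v,1-v)^{1/d}$, and choose $\theta\le\pi/2$ with $\int_0^\theta\sigma=z^d$, so that $I_\sigma(v)=\sigma(\theta)$. Let $s_0=\frac14(d\cot\theta+\sqrt d)^{-1}$. For $0\le s\le s_0$,
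\[
\frac{\sin(\theta-s)}{\sin\theta}\ge1-\frac{s^2}2-s\cot\theta\ge1-\frac1{2d}.
\]
Hence $s_0<\theta$ and $\sigma(\theta-s)\ge\sigma(\theta)/2$ for these $s$, which gives
\[
\sigma(\theta)\le8z^d\bigl(d\cot\theta+\sqrt d\bigr).
\]
The ratio
\[
\frac1{\sin^d\theta}\int_0^\theta\sin^{d-1}s\di s=\int_0^1\frac{r^{d-1}\di r}{\sqrt{1-r^2\sin^2\theta}}
\]
increases with $\theta\in(0,\pi/2]$, so $z^d\le\frac12\sin^d\theta$. In particular $\cot^2\theta\le z^{-2}-1$. Also $z^2\le4^{-1/d}\le1-1/d$, and so $1/d\le z^{-2}-1$. We obtain
\[
I_\sigma(v)^2\le256\,d^2\,\chi(z),\qquad\chi(z):=z^{2d-2}(1-z^2).
\]

Next let $t$ be the point where $h_R$ has mass $v$ to its left, and put $x=t/R$. Then
\[
z^d\le v\le x^d,\qquad1-x^2\le\frac{2\pi}R,\qquad I_{h_R}(v)\ge\frac dR\,x^{d-1}.
\]
The function $\chi$ increases up to the point $z^2=1-1/d$, where it takes its maximum value $(1-1/d)^{d-1}/d$. Distinguishing whether $x$ lies before or after this point, we find
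\[
\chi(z)\le x^{2d-2}\max\{1-x^2,\,1/d\}\le\frac{2\pi}R\,x^{2d-2}.
\]
The last three displays imply \eqref{eq:comp}.
\end{proof}

\begin{lemma}\label{lem:model}
There is $d_0$ such that $S(h_R,q)\ge1$ for all $d\ge d_0$, $R\ge\pi$ and $2\le q\le\frac{2d}{d-2}$.
\end{lemma}

\begin{proof}
Suppose that $S(h_R,q)<1$ along a sequence $(d,R,q)$ with $d\to\infty$. All limits below are taken along this sequence. We have $q\to2$, and $R>d/(512\pi)$ by Lemma~\ref{lem:sphere}. Translate the interval to $[0,\pi]$ and put $\bar a=(d-1)/R$. Then $0<\bar a\le512\pi$, and $a/\bar a\to1$ uniformly, because $R\to\infty$.

Apply Lemmas~\ref{lem:EL} and~\ref{lem:key} with $\lambda=1$, and multiply $y$ by a constant so that $\int_0^\pi y^2=1$. Here $-a'=a^2/(d-1)$, and the restriction on $q$ is equivalent to $\frac{q-2}{q+2}\le\frac1{d-1}$. Since $\frac{q-1}{q+2}\ge\frac14$, formula \eqref{eq:P} yields
\begin{equation}\label{eq:almost}
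\Bigl(\int_0^\pi y'^2\di t-1\Bigr)+\frac14\int_0^\pi\Bigl(a-\frac{q+2}3\,w\Bigr)^2y^2\di t\le\frac{\max a^2}{4(d-1)} .
\end{equation}
Both terms on the left are nonnegative, and the right side tends to zero. Expanding $y$ in a sine series, we see from the first term that, up to sign, $y\to\sqrt{2/\pi}\,\sin t$ in $H^1$ and hence uniformly. Dividing \eqref{eq:almost} by $\bar a^2$, we then see from the second term that
\begin{equation}\label{eq:const}
w/\bar a\to3/4\quad\text{in }L^2(J'),\qquad J'=[\pi/4,3\pi/4].
\end{equation}
As $\bar a$ is bounded, the function $b$ of \eqref{eq:b} satisfies
\[
b=\bar a\Bigl(\frac{a}{2\bar a}+\frac{q-4}3\,\frac w{\bar a}\Bigr)\to0\quad\text{in }L^2(J').
\]
Thus $B-B(\pi/2)\to0$ uniformly on $J'$. Since $w$ is a constant multiple of $e^{-B}y$, there are numbers $\gamma_d$ such that $w/\bar a=\gamma_d(\sin t+o(1))$ uniformly on $J'$. By \eqref{eq:const} these numbers are bounded, and any limit point $\gamma$ satisfies $\gamma\sin t=3/4$ on $J'$. This is impossible.
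\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:crit}]
We use the localization lemma of Lov\'asz and Simonovits, in the following form due to Fradelizi and Gu\'edon \cite{FG}. Let $f,g$ be continuous on $J$, and let $h$ be a probability density with $h^{1/(d-1)}$ concave and $\int fh\di t\ge0$. Then there is a probability measure $\nu$ on $J$ with
\[
\int f\di\nu\ge0,\qquad\int g\di\nu\ge\int gh\di t,
\]
which is either a point mass or has density $\ell^{d-1}$ on a subinterval, with $\ell\ge0$ affine.

Up to an affine change of variable, such a density is constant or equal to some $h_R$. By Theorem~\ref{thm:sub}, Lemma~\ref{lem:model} and scaling, it satisfies \eqref{eq:S} with the constant $\pi^2/L^2$. So does a point mass, for which $\E_q=0$.

Now let $h$ be a $\CD(0,d)$ weight, so that $h^{1/(d-1)}$ is concave. We may assume $q>2$. Given $u\in C^1(J)$ with $\int|u|^qh\di t=1$, take
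\[
f=|u|^q-1,\qquad g=\frac{\pi^2}{L^2}\,\frac{1-u^2}{q-2}-u'^2 .
\]
Then $\|u\|_{L^q(\nu)}\ge1$, and \eqref{eq:S} for $\nu$ gives $\int g\di\nu\le0$. Hence $\int gh\di t\le0$, which is the required inequality. It extends to Lipschitz $u$ by density.
\end{proof}

By Lemma~\ref{lem:red}, this completes the proof of Theorem~\ref{thm:manifold}~ii), and gives the first assertion of Theorem~\ref{thm:main}~ii).

For the second assertion, let $\Omega$ be the intersection of the unit ball with a narrow circular cone with vertex at the origin, so that $D=1$. We test \eqref{eq:S} with radial functions concentrating at the vertex. For these, $\|u\|_2/\|u\|_{2d/(d-2)}\to0$. The sharp Sobolev constant of $\R^d$ is $d(d-2)|\mathbb S^d|^{2/d}/4$. Writing $\omega_d$ for the volume of the unit ball, we get
\[
S\Bigl(\Omega,\frac{2d}{d-2}\Bigr)\le d\,\Bigl(\frac{|\mathbb S^d|}{\omega_d}\Bigr)^{2/d}.
\]
The right side is $3(3\pi/2)^{2/3}\approx8.43$ for $d=3$, and $16/\sqrt3\approx9.24$ for $d=4$. Both numbers are smaller than $\pi^2$.

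\section{The logarithmic Sobolev inequality under curvature bounds}\label{sec:log}

For general $K$ we apply the two-point maximum principle of Andrews and Clutterbuck \cite{AC} to the logarithm of a solution of \eqref{eq:EL}. The nonlinear term takes the same value at the two points, and so drops out.

\begin{lemma}\label{lem:two}
Let $\tau$ be given by \eqref{eq:tau}, and let $h$ be a weight on an interval $J$ of length less than $D$. Suppose that
\begin{equation}\label{eq:mod}
a(s)-a(t)\ge2\tau\Bigl(\frac{t-s}2\Bigr)\qquad\text{for all }s<t\text{ in }J .
\end{equation}
Then $S(h,2)\ge\Lambda:=\Lambda(K,N,D)$.
\end{lemma}

\begin{proof}
Let $\psi$ be the Neumann eigenfunction associated with $\Lambda$. It is odd, and we choose its sign so that $\psi'>0$ on $(-D/2,D/2)$. Take $\lambda>S(h,2)$, and let $u$ be given by Lemma~\ref{lem:EL}. Then $\phi=\log u$ is nonconstant and
\begin{equation}\label{eq:phi}
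\phi''+a\phi'+\phi'^2=-\lambda\phi\ \text{ in }J,\qquad\phi'=0\ \text{ on }\partial J .
\end{equation}
For $\epsilon\ge0$ put
\[
k_\epsilon=\sup_{s<t}\frac{|\phi(t)-\phi(s)|}{2\bigl(\psi(r)+\epsilon\bigr)},\qquad r=\frac{t-s}2 .
\]
We have $0<k_0<\infty$, and $k_\epsilon\uparrow k_0$ as $\epsilon\downarrow0$. For $\epsilon>0$ the supremum is attained at a pair $s<t$. With the appropriate sign $\eta=\pm1$, the function
\[
Z(s,t)=\eta\bigl(\phi(t)-\phi(s)\bigr)-2k_\epsilon\bigl(\psi(r)+\epsilon\bigr)
\]
takes its maximum value $0$ at this pair.

If $t$ were the right endpoint of $J$, we would have $\partial_tZ=-k_\epsilon\psi'(r)<0$, which is impossible at a maximum. In the same way, $s$ is not the left endpoint. The first derivatives of $Z$ therefore vanish, and its second derivative in the direction $(-1,1)$ is nonpositive:
\[
\eta\phi'(s)=\eta\phi'(t)=k_\epsilon\psi'(r),\qquad\eta\bigl(\phi''(t)-\phi''(s)\bigr)\le2k_\epsilon\psi''(r).
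\]
Subtract \eqref{eq:phi} at $s$ from \eqref{eq:phi} at $t$, and multiply by $\eta$. The terms $\phi'^2$ cancel, and \eqref{eq:mod} gives
\[
-2\lambda k_\epsilon\bigl(\psi(r)+\epsilon\bigr)\le2k_\epsilon\bigl(\psi''(r)-\tau(r)\psi'(r)\bigr)=-2\Lambda k_\epsilon\psi(r).
\]
By the definition of $k_0$ we also have $k_\epsilon(\psi(r)+\epsilon)\le k_0\psi(r)$. Hence $\lambda\ge\Lambda k_\epsilon/k_0$. Letting $\epsilon\downarrow0$, and then $\lambda\downarrow S(h,2)$, proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:manifold}~i)]
By Lemmas~\ref{lem:red} and~\ref{lem:two}, it suffices to show that \eqref{eq:CD} implies \eqref{eq:mod}. Fix $t_0\in J$ and put $\beta(r)=\frac12\bigl(a(t_0-r)-a(t_0+r)\bigr)$. Then $\beta(0)=0$ and
\[
\beta'\ge K+\frac{a(t_0-r)^2+a(t_0+r)^2}{2(N-1)}\ge K+\frac{\beta^2}{N-1}.
\]
Comparison with \eqref{eq:tau} gives $\beta(r)\ge\tau(r)$ for $r\ge0$.
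\end{proof}

\begin{remark}
The same argument strengthens the fundamental gap theorem of \cite{AC}. Let $\varphi>0$ be the normalized Dirichlet ground state of $-\Delta+V$, with $V$ smooth and convex, on a smooth strictly convex domain of diameter $D$. By \cite[Theorem 1.5]{AC}, the restriction of $\varphi^2$ to any segment satisfies \eqref{eq:mod} with $\tau(r)=\frac{2\pi}D\tan\frac{\pi r}D$. This is the model with $N=3$ and $K=2\pi^2/D^2$, for which $\Lambda=3\pi^2/D^2$. Condition \eqref{eq:mod} is preserved under multiplication by a log-concave function. We can thus repeat the proof of Lemma~\ref{lem:red}, decomposing Lebesgue measure with $f=(u^2-1)\varphi^2$, and obtain
\[
S(\varphi^2\di x,2)\ge3\pi^2/D^2 .
\]
\end{remark}

\section{GNS and Lieb--Thirring inequalities}\label{sec:GNS}

In proving the lower bounds of this section, we may assume that $\partial\Omega$ is smooth. For the general case, exhaust $\Omega$ by smooth convex subdomains, restrict the functions to them, subtract their averages and orthonormalize. All the integrals involved converge.

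The planar inequality rests on the following lemma, which is proved in the appendix. As before, $\mathrm d\mu=\mathrm dx/|\Omega|$.

\begin{lemma}\label{lem:rear}
Let $d=2$, let $u\neq0$ be a real polynomial with zero average on $\Omega$, and put $v(s)=\mu\{u>s\}$. There is a nonnegative $f\in H^1(\R^2)$ such that
\[
|\{f>s\}|=\frac{v(s)}{1-v(s)}\quad(s>0),\qquad\int_{\R^2}|\nabla f|^2\di x\le\pi D^2\int_{\{u>0\}}|\nabla u|^2\di\mu .
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}~iii)]
By density it suffices to consider $u$ as in the lemma. The layer cake formula gives $\int f^4\di x\ge\int u_+^4\di\mu$. Since $v$ is nonincreasing, we have $sv(s)\le\int_0^sv$, and so
\[
\int_{\R^2}f^2\di x-\int u_+^2\di\mu=\int_0^\infty\frac{2s\,v(s)^2}{1-v(s)}\di s\le\frac1{1-v(0)}\Bigl(\int_0^\infty v\di s\Bigr)^2 .
\]
Now $\int_0^\infty v\di s=\int u_+\di\mu=\int u_-\di\mu$, and $1-v(0)=\mu\{u\le0\}$. By the Cauchy--Schwarz inequality, the right side is at most $\int u_-^2\di\mu$. Therefore $\int f^2\di x\le\int u^2\di\mu$. The GNS inequality in $\R^2$, applied to $f$, gives
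\[
G(2)\int u_+^4\di\mu\le\pi D^2\int_{\{u>0\}}|\nabla u|^2\di\mu\int u^2\di\mu .
\]
Adding the same estimate for $-u$ proves the lower bound.

A sector of radius one and opening $\alpha\le\pi/3$ has $D=1$ and $|\Omega|/(\pi D^2)=\alpha/(2\pi)$. Place its vertex at the origin, and test with $g(x/\epsilon)$ minus its average, where $g\in C_c^\infty(\R^2)$ is radial. The average is $O(\epsilon^2)$, so the quotient tends to $\alpha/(2\pi)$ times that of $g$ in $\R^2$. By symmetrization, radial functions suffice to compute $G(2)$. This proves equality for sectors.
\end{proof}

For the last point we use Rumin's method \cite{Rum}, as was done for cubes in \cite{BVV1}. A heat kernel bound replaces the explicit eigenfunctions.

\begin{proof}[Proof of Theorem~\ref{thm:main}~iv)]
Scale so that $D=\pi$, and let $p_t$ be the Neumann heat kernel. The Harnack inequality of Li and Yau \cite{LY} states that
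\[
p_t(x,x)\le(1+s/t)^{d/2}\,e^{|x-y|^2/(4s)}\,p_{t+s}(x,y),\qquad s,t>0 .
\]
Integrating in $y$ gives $|\Omega|\,p_t(x,x)\le(1+s/t)^{d/2}e^{\pi^2/(4s)}$.

Let $\Pi_E$ be the spectral projection of the Neumann Laplacian for the interval $(0,E)$. It vanishes for $E\le1$, because $\lambda_1\ge1$. For $E\ge1$ we use $\Pi_E(x,x)\le e^{tE}p_t(x,x)$ with $t=T/E$, and find
\[
|\Omega|\,\Pi_E(x,x)\le E^{d/2}\exp\Bigl(T+\frac{\pi^2}{4s}+\frac{d\,s}{2T}\Bigr).
\]
Choose $T$ and $s$ so that the three terms in the exponent are equal. Then, for all $E>0$,
\[
\Pi_E(x,x)\le AE^{d/2},\qquad A=|\Omega|^{-1}\exp\bigl(\tfrac32(\pi^2d)^{1/3}\bigr).
\]
By Bessel's inequality, $\sum_j|\Pi_Eu_j(x)|^2\le\Pi_E(x,x)$. Since the $u_j$ have zero average, the spectral theorem and the triangle inequality give
\begin{align*}
\sum_j\int_\Omega|\nabla u_j|^2\di x&=\int_\Omega\int_0^\infty\sum_j|u_j-\Pi_Eu_j|^2\di E\di x\\
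&\ge\int_\Omega\int_0^\infty\bigl(\sqrt\rho-\sqrt A\,E^{d/4}\bigr)_+^2\di E\di x\\
&=\frac{d^2A^{-2/d}}{(d+2)(d+4)}\int_\Omega\rho^{1+2/d}\di x .
\end{align*}
This is the stated inequality. Finally, testing with the first nonconstant eigenfunction and using Jensen's inequality gives $G(\Omega,d)\le\lambda_1|\Omega|^{2/d}$. Thin boxes then exclude any constant larger than $\pi^2$.
\end{proof}

\appendix
\section{Proof of Lemma~\ref{lem:rear} (Rearrangement)}

We use the planar case of E.~Milman's isoperimetric inequality \cite[Corollary 1.4]{Mil}. If $F\subset\Omega$ has $\mu(F)=v\le1/2$, its perimeter relative to $\Omega$ satisfies
\[
\frac{\mathrm{Per}(F;\Omega)}{|\Omega|}\ge\frac2D\,\inf_{\xi\ge0}\frac{\sqrt{v(\xi+1)^2+(1-v)\xi^2}}{2\xi+1}.
\]
By the Cauchy--Schwarz inequality,
\[
(2\xi+1)^2\le\frac{v(\xi+1)^2+(1-v)\xi^2}{v(1-v)} .
\]
Passing to complements when $v>1/2$, we obtain for all $v$ that
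\begin{equation}\label{eq:iso}
\frac{\mathrm{Per}(F;\Omega)}{|\Omega|}\ge\frac2D\sqrt{v(1-v)} .
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:rear}]
Let $\ell(s)$ be the length of $\Omega\cap\{u=s\}$ divided by $|\Omega|$. The critical set of $u$ has measure zero. By the coarea formula, $v$ is absolutely continuous and, for almost every $s\in(0,\sup u)$,
\[
-v'(s)=\frac1{|\Omega|}\int_{\Omega\cap\{u=s\}}\frac{\mathrm d\mathcal H^1}{|\nabla u|}\ge\frac{\ell(s)}{\|\nabla u\|_\infty}.
\]
Define $R(s)\ge0$ on $[0,\sup u]$ by $\pi R^2=v/(1-v)$. This is finite because $v(0)<1$. By \eqref{eq:iso},
\[
-R'=\frac{-v'}{2\sqrt\pi\,v^{1/2}(1-v)^{3/2}}\ge\frac1{\sqrt\pi\,D\,\|\nabla u\|_\infty},
\]
so $R$ has a Lipschitz inverse. Put $f(x)=R^{-1}(|x|)$ for $|x|\le R(0)$, and $f(x)=0$ otherwise. This function is Lipschitz, has compact support, and has the required distribution function. Moreover, by \eqref{eq:iso},
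\[
\int_{\R^2}|\nabla f|^2\di x=\int_0^{\sup u}\frac{2\pi R}{-R'}\di s=\int_0^{\sup u}\frac{4\pi v(1-v)}{-v'}\di s\le\pi D^2\int_0^{\sup u}\frac{\ell^2}{-v'}\di s .
\]
The Cauchy--Schwarz inequality on each level set gives
\[
\frac{\ell(s)^2}{-v'(s)}\le\frac1{|\Omega|}\int_{\Omega\cap\{u=s\}}|\nabla u|\di\mathcal H^1 .
\]
Integrating in $s$ and using the coarea formula finishes the proof.
\end{proof}

\end{document}
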